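# A Priori Error Bounds for Balanced Truncation of Linear Dynamical Systems with Quadratic Outputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benner, Goyal and Pontes Duff extended balanced truncation to linear systems with a quadratic output. Their error bound contains the solutions of two Sylvester equations that couple the original and the reduced system. In this paper, we prove a priori bounds for the same method. First, we bound the $\mathcal H_2$ error by the neglected singular values and the diagonal of the balanced state matrix. In particular, this error is at most $6\sqrt{2|\operatorname{tr}A|}\,\sigma_{r+1}$. Second, we show that $\|y-\hat y\|_{L_2}\le 2\sqrt2\,(\sigma_{r+1}+\dots+\sigma_n)\|u\|_{L_2}^2$, and that the constant $2\sqrt2$ is optimal when each distinct singular value is counted once. Third, we show that the largest singular value alone controls the $L_2$ gain, which is false for linear outputs. The error bounds extend to several outputs with linear and quadratic terms.

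**Key words.** model order reduction, balanced truncation, quadratic outputs, Gramians, a priori error bounds

**AMS subject classifications.** 93A15, 93B11, 93C10, 93C15, 15A45

## 1. Introduction

Discretized partial differential equations are often too large for repeated simulation or controller design, and model order reduction replaces them by small surrogates. For linear dynamical (LD) systems, balanced truncation (BT) is a standard choice, largely because its accuracy can be read off from the Hankel singular values before the surrogate is built.

Energies, powers and variances are quadratic functions of the state. They lead to linear dynamical systems with a quadratic output (LD_QO systems),
$$
\dot x(t)=Ax(t)+Bu(t),\quad x(0)=0,\qquad y(t)=x(t)^TMx(t), \tag{1.1}
$$
with $A\in\mathbb R^{n\times n}$ Hurwitz, $B\in\mathbb R^{n\times m}$ and $M=M^T\in\mathbb R^{n\times n}$.

Benner, Goyal and Pontes Duff [2] introduced Gramians and a structure-preserving BT method for (1.1), together with an a posteriori bound for the $\mathcal H_2$ error. The method has since been extended to descriptor systems [13] and to bilinear dynamics [6]. Other work treats $\mathcal H_2$-optimal reduction [15], an $\mathcal H_\infty$-type norm [10] and the $L_2$ gain [9]. To our knowledge, no a priori error bound has been available for the method of [2].

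In this paper, we supply such bounds. Let $\sigma_1\ge\dots\ge\sigma_n$ be the singular values of the system and $r$ the reduced order. Our contributions are as follows.

- We replace all terms in the bound of [2] that contain Sylvester solutions by a multiple of $\sigma_{r+1}^2|\operatorname{tr}\hat A|$, where $\hat A$ is the reduced state matrix (Theorem 4.2). The constants depend neither on the dimensions nor on the gaps between the singular values. Neither term of the new bound can be omitted (Theorem 5.2).
- We prove the counterpart of the Enns–Glover bound for LD_QO systems (Theorem 4.5). Its constant is $2\sqrt2$, which is optimal for every $r\ge1$ and every choice of neglected singular values (Theorem 5.1).
- We prove that $\|y\|_{L_2}\le2\sqrt2\,\sigma_1\|u\|_{L_2}^2$ for every system (1.1) (Theorem 3.1).

The paper is arranged as follows. Section 2 recalls the method and the known estimates. Section 3 treats the output gain, and Section 4 contains the error bounds. Section 5 examines their sharpness, and Section 6 concludes. Two longer proofs are given in the appendices.

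## 2. Problem Formulation and Background Work

Throughout, $\|\cdot\|$ is the Euclidean norm, signal norms are taken over $(0,\infty)$, and $\preceq$ is the semidefinite order.

### 2.1. Balanced truncation of LD systems

A stable LD system with output $y=Cx$ is balanced if
$$
A\Sigma+\Sigma A^T+BB^T=0,\qquad A^T\Sigma+\Sigma A+C^TC=0
$$
for some $\Sigma=\operatorname{diag}(\sigma_1,\dots,\sigma_n)$ with $\sigma_1\ge\dots\ge\sigma_n>0$. BT keeps the first $r$ coordinates. We use the following theorem of Pernebo and Silverman [12]:

*If $\sigma_r>\sigma_{r+1}$, then the leading $r\times r$ block of $A$ is Hurwitz.*

Enns [5] and Glover [7] proved that $\|y-\hat y\|_{L_2}\le 2(\mu_1+\dots+\mu_k)\|u\|_{L_2}$. Here and below,
$$
\mu_1>\dots>\mu_k\quad\text{are the distinct values among }\sigma_{r+1},\dots,\sigma_n .
$$
The $\mathcal H_2$ error has an exact expression in terms of the solution of a Sylvester equation [1, Thm. 7.10]. Bounds on the impulse response error for systems with nuclear Hankel operators go back to [8].

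### 2.2. Problem formulation for LD_QO systems

We write $H=(A,B,M)$ for (1.1). Its Gramians, as defined in [2], solve
$$
AP+PA^T+BB^T=0,\qquad A^TQ+QA+N=0,\qquad N:=MPM, \tag{2.1}
$$
and its singular values are $\sigma_i=\lambda_i(PQ)^{1/2}$, in decreasing order. Except in Section 3.1, we assume as in [2] that $P$ and $Q$ are positive definite. There is then a balanced realization, in which $P=Q=\Sigma=\operatorname{diag}(\Sigma_1,\Sigma_2)$ with $\Sigma_1\in\mathbb R^{r\times r}$. We partition its matrices accordingly:
$$
A=\begin{bmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{bmatrix},\qquad
B=\begin{bmatrix}B_1\\B_2\end{bmatrix},\qquad
M=\begin{bmatrix}M_{11}&M_{12}\\M_{12}^T&M_{22}\end{bmatrix}.
$$
The reduced system is $\hat H=(A_{11},B_1,M_{11})$, and its output is $\hat y$. We assume that $1\le r<n$ and $\sigma_r>\sigma_{r+1}$. The LD system $(A,B,N^{1/2})$ is balanced, so $A_{11}$ is Hurwitz; see also [2, Sec. 4].

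The kernel of $H$ is $h(t_1,t_2)=B^Te^{A^Tt_1}Me^{At_2}B$, and $\hat h$ denotes the kernel of $\hat H$. The $\mathcal H_2$ error is defined by
$$
\|H-\hat H\|_{\mathcal H_2}^2=\int_0^\infty\!\!\int_0^\infty\|h(t_1,t_2)-\hat h(t_1,t_2)\|_F^2\,dt_1\,dt_2 .
$$
Since $y(t)=\int_0^t\int_0^t u(t-t_1)^Th(t_1,t_2)u(t-t_2)\,dt_1dt_2$, the Cauchy–Schwarz inequality gives, as in [2],
$$
\|y-\hat y\|_{L_\infty}\le\|H-\hat H\|_{\mathcal H_2}\|u\|_{L_2}^2 . \tag{2.2}
$$

### 2.3. State of the art

The main estimate of [2, Sec. 4] is
$$
\|H-\hat H\|_{\mathcal H_2}^2\le\operatorname{tr}\!\big((B_2B_2^T+2Z_2A_{12}+2M_{:2}^TXM_{12}+2X_2A_{21}^T)\Sigma_2\big). \tag{2.3}
$$
Here, $M_{:2}$ consists of the last $n-r$ columns of $M$, and $X_2,Z_2$ are the last $n-r$ rows of the solutions of
$$
AX+XA_{11}^T+BB_1^T=0,\qquad A^TZ+ZA_{11}+MXM_{11}=0 .
$$
No estimate is given there for the matrix multiplying $\Sigma_2$. Thus, (2.3) certifies a reduced system after it has been computed, but does not predict the error from the decay of the singular values. It also does not address the $L_2$ norm of the output error.

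For the $L_2$ norm, the closest result is due to Hillebrecht [9]. With $\mathcal G(s_1,s_2)=B^T(s_2I-A^T)^{-1}M(s_1I-A)^{-1}B$, it states that
$$
\|y\|_{L_2}^2\le\Big(\sup_{\omega\in\mathbb R}\frac1{2\pi}\int_{\mathbb R}\|\mathcal G(\mathrm i\nu,\mathrm i\omega-\mathrm i\nu)\|_F^2\,d\nu\Big)\|u\|_{L_2}^4 . \tag{2.4}
$$
Applied to the error system, this is again an a posteriori bound. It is remarked in [9] that no connection with balancing is evident.

## 3. Gramians and Output Energy

In this section, we relate the output energy to the largest singular value. We then fix the coordinates used in the error analysis.

### 3.1. Output gain and the largest singular value

**Theorem 3.1 (Gain bound).** *Let $A$ be Hurwitz and $\sigma_1^2=\lambda_{\max}(PQ)$. Then every $u\in L_2$ satisfies*
$$
\|y\|_{L_2}\le2\sqrt2\,\sigma_1\|u\|_{L_2}^2 .
$$

The proof splits the time axis according to the input energy. This idea comes from Christ and Kiselev [4].

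*Proof.* The Cauchy–Schwarz inequality, applied to $x(t)=\int_0^te^{A(t-\tau)}Bu(\tau)\,d\tau$, gives
$$
|v^Tx(t)|^2\le v^TPv\,\|u\|_{L_2}^2\qquad\text{for all }v\in\mathbb R^n . \tag{3.1}
$$
Taking $v=Q^{1/2}v'$ and maximizing over unit vectors $v'$, we obtain
$$
x(t)^TQx(t)\le\sigma_1^2\|u\|_{L_2}^2 . \tag{3.2}
$$
Let $\gamma$ be the supremum of $\|y\|_{L_2}$ over $\|u\|_{L_2}=1$. It is finite, because $u\mapsto x$ is bounded from $L_2$ into both $L_2$ and $L_\infty$.

Fix $u$ with $\|u\|_{L_2}=1$, and choose $T$ with $\int_0^T\|u\|^2dt=4/5$. Write $u=u_-+u_+$, where $u_-$ is supported in $[0,T]$ and $u_+$ in $[T,\infty)$. Let $x_\pm$ and $y_\pm$ be the corresponding states and outputs. On $[0,T]$ we have $y=y_-$, so
$$
\|y\|_{L_2(0,T)}\le\tfrac45\gamma .
$$
On $[T,\infty)$, we use the identity
$$
y=y_++x_-^TM(x_-+2x_+).
$$
The vector $x_-+2x_+$ is the state generated by $u_-+2u_+$, and this input has squared norm $8/5$. By (3.1),
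$$
|x_-^TM(x_-+2x_+)|^2\le\tfrac85\,x_-^TNx_- .
$$
After time $T$, the state $x_-$ evolves freely. Hence, (2.1) and (3.2) give
$$
\int_T^\infty x_-^TNx_-\,dt=x_-(T)^TQx_-(T)\le\tfrac45\sigma_1^2 .
$$
Since $\|y_+\|_{L_2}\le\gamma/5$, it follows that $\|y\|_{L_2(T,\infty)}\le(\gamma+4\sqrt2\,\sigma_1)/5$. Combining the two intervals and taking the supremum over $u$ yields
$$
25\gamma^2\le16\gamma^2+(\gamma+4\sqrt2\,\sigma_1)^2 .
$$
Therefore $3\gamma\le\gamma+4\sqrt2\,\sigma_1$, which is the claim. $\square$

**Remark 3.2.** No dimension-independent bound of this type holds for linear outputs. The LD system $(F,g,c^T)$ of Appendix B has order $k$, and its gain can be made arbitrarily close to $2k$ times its largest Hankel singular value.

**Remark 3.3.** Theorem 3.1 can improve on (2.4) by an arbitrarily large factor. For $H=(-\frac12I_n,I_n,I_n)$ we have $P=Q=I_n$, so the theorem gives $\gamma\le2\sqrt2$. In (2.4), the value at $\omega=0$ is $2n$, so that estimate gives at best $\gamma\le\sqrt{2n}$. We do not claim that our bound is smaller for every system.

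### 3.2. Input-normal coordinates

Starting from a balanced realization, we replace $x$ by $\Sigma^{-1/2}x$. This diagonal scaling commutes with truncation. It leaves the kernels, the outputs and the diagonal entries $a_{ii}$ of $A$ unchanged. In the new coordinates, $P=I$, $Q=\Sigma^2$ and $N=M^2$, so that
$$
A+A^T=-BB^T,\qquad A^TQ+QA=-N,\qquad Q=\operatorname{diag}(\sigma_1^2,\dots,\sigma_n^2). \tag{3.3}
$$
In particular, $a_{ii}\le0$. All proofs below use these coordinates. We write $\Pi_j$ for the orthogonal projection onto the first $j$ coordinates, and set $\Pi:=\Pi_r$.

## 4. Guaranteed A Priori Error Bounds

We first bound the $\mathcal H_2$ error, and hence the peak output error. We then turn to the energy of the output error.

### 4.1. Error bound in the $\mathcal H_2$ norm

For the balanced realization of Section 2.2, define
$$
\eta_1:=\sigma_{r+1}^2\operatorname{tr}(B_1^T\Sigma_1^{-1}B_1),\qquad \eta_2:=\operatorname{tr}(B_2^T\Sigma_2B_2).
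$$
The diagonal entries of the first equation in (2.1) show that
$$
\eta_1=2\sigma_{r+1}^2|\operatorname{tr}A_{11}|,\qquad \eta_2=2\sum_{i>r}\sigma_i^2|a_{ii}| . \tag{4.1}
$$
These last expressions also hold in the coordinates (3.3). In those coordinates, put
$$
\Phi(t)=e^{At}B,\qquad \hat\Phi(t)=\begin{bmatrix}e^{A_{11}t}B_1\\0\end{bmatrix},\qquad E=\Phi-\hat\Phi,\qquad\Gamma=\int_0^\infty EE^Tdt .
$$
Since $A$ and $A_{11}$ are Hurwitz, the first equation in (3.3) and its leading block give
$$
\int_0^\infty\Phi\Phi^Tdt=I,\qquad\int_0^\infty\hat\Phi\hat\Phi^Tdt=\Pi . \tag{4.2}
$$

**Lemma 4.1 (Weighted state error).** *Let (3.3) hold for some $N\succeq0$. Suppose that $A$ and $A_{11}$ are Hurwitz and that $\sigma_r>\sigma_{r+1}$. Then, with $\eta_1,\eta_2$ given by (4.1),*
$$
\operatorname{tr}(\Gamma N)\le3\eta_2+9\eta_1 .
$$

*Proof.* See Appendix A. $\square$

**Theorem 4.2 (A priori $\mathcal H_2$ error bound).** *The reduced system obtained by BT satisfies*
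$$
\|H-\hat H\|_{\mathcal H_2}^2\le12\operatorname{tr}(B_2^T\Sigma_2B_2)+72\,\sigma_{r+1}^2|\operatorname{tr}A_{11}|=12\eta_2+36\eta_1 . \tag{4.3}
$$

*Proof.* We decompose the error kernel as
$$
h(t_1,t_2)-\hat h(t_1,t_2)=E(t_1)^TM\Phi(t_2)+\hat\Phi(t_1)^TME(t_2).
$$
By (4.2), the two summands have squared $L_2$ norms $\operatorname{tr}(\Gamma M^2)$ and $\operatorname{tr}(\Gamma M\Pi M)\le\operatorname{tr}(\Gamma M^2)$. Hence,
$$
\|H-\hat H\|_{\mathcal H_2}^2\le4\operatorname{tr}(\Gamma M^2). \tag{4.4}
$$
Lemma 4.1 with $N=M^2$ completes the proof. $\square$

The quantity $\eta_2$ is the first term of (2.3). Thus, at the price of absolute constants, $\eta_1$ replaces the three terms containing $X$ and $Z$. Moreover, $\eta_2=\operatorname{tr}(B^TQB)-\operatorname{tr}(B_1^T\Sigma_1B_1)$, so (4.3) needs no matrix equation beyond (2.1). The next bound does not involve the balanced realization at all.

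**Corollary 4.3 (Bound by the first neglected singular value).** *We have*
$$
\|H-\hat H\|_{\mathcal H_2}\le6\sqrt{2|\operatorname{tr}A|}\;\sigma_{r+1},\qquad
\|y-\hat y\|_{L_\infty}\le6\sqrt{2|\operatorname{tr}A|}\;\sigma_{r+1}\|u\|_{L_2}^2 .
$$

*Proof.* By (4.1), $\eta_1+\eta_2\le2\sigma_{r+1}^2|\operatorname{tr}A|$. Now apply (4.3) and (2.2). $\square$

These bounds are not meant to be numerically smaller than (2.3), which is derived from an exact expression for the error. They show how the decay of the singular values forces the error to decay.

### 4.2. Error bound in the $L_2$ norm

For $1\le j\le n$, let $x^{(j)}$ solve
$$
\dot x^{(j)}=\Pi_j(Ax^{(j)}+Bu),\qquad x^{(j)}(0)=0,
$$
and set $y^{(j)}=(x^{(j)})^TMx^{(j)}$. Then $y^{(n)}=y$ and $y^{(r)}=\hat y$.

The next lemma uses the storage function from time-domain proofs of the Enns–Glover bound; see, e.g., [14, 16]. For linear outputs, the stored energy is discarded at the end of the argument. Here we keep part of it.

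**Lemma 4.4 (Removal of one singular value).** *Let (3.3) hold for some $N\succeq0$, and let $l<j$ with $\sigma_{l+1}=\dots=\sigma_j=\mu$. For $u\in L_2$, put*
$$
e=x^{(j)}-x^{(l)},\qquad s=x^{(j)}+x^{(l)},\qquad d(t)=\int_0^te^TNe\,d\tau .
$$
*Then*
$$
\mu^2\|s(t)\|^2+d(t)\le4\mu^2\|u\|_{L_2}^2\qquad\text{for all }t\ge0 . \tag{4.5}
$$

*Proof.* With $\rho=(\Pi_j-\Pi_l)(Ax^{(l)}+Bu)$, we have
$$
\dot e=\Pi_jAe+\rho,\qquad\dot s=\Pi_j(As+2Bu)-\rho .
$$
The vectors $Qe$ and $s$ lie in the range of $\Pi_j$. Furthermore, $Q\rho=\mu^2\rho$ and $(x^{(l)})^T\rho=0$, so that $e^TQ\rho=\mu^2s^T\rho$. The terms containing $\rho$ therefore cancel in the following derivative, and (3.3) gives
$$
\frac{d}{dt}\big(e^TQe+\mu^2\|s\|^2\big)=-e^TNe+\mu^2\big(4\|u\|^2-\|B^Ts-2u\|^2\big).
$$
Integrating from $0$ to $t$ and dropping nonnegative terms proves (4.5). $\square$

**Theorem 4.5 (A priori $L_2$ error bound).** *For every $u\in L_2$, the reduced system obtained by BT satisfies*
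$$
\|y-\hat y\|_{L_2}\le2\sqrt2\,(\mu_1+\dots+\mu_k)\,\|u\|_{L_2}^2 . \tag{4.6}
$$

*Proof.* Consider the situation of Lemma 4.4, and let $U=\|u\|_{L_2}^2$. Since $M$ is symmetric, $y^{(j)}-y^{(l)}=s^TMe$. By (4.5),
$$
|y^{(j)}-y^{(l)}|^2\le\|s\|^2\,e^TM^2e\le\Big(4U-\frac{d}{\mu^2}\Big)\dot d .
$$
The right-hand side is an exact derivative. Consequently,
$$
\int_0^t|y^{(j)}-y^{(l)}|^2d\tau\le4Ud(t)-\frac{d(t)^2}{2\mu^2}
=8\mu^2U^2-\frac{(d(t)-4\mu^2U)^2}{2\mu^2}\le8\mu^2U^2 . \tag{4.7}
$$
Thus $\|y^{(j)}-y^{(l)}\|_{L_2}\le2\sqrt2\,\mu U$. We pass from order $n$ to order $r$ in $k$ such steps, one for each distinct neglected value, and apply the triangle inequality. $\square$

By causality, (4.6) remains true with both norms taken over a finite interval $(0,T)$. It therefore also covers periodic inputs on finite horizons.

### 4.3. Several outputs and linear output terms

Lemmas 4.1 and 4.4 use no property of $N$ other than $N\succeq0$. They therefore apply to the larger class studied in [15], whose outputs are
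$$
y_\nu=c_\nu^Tx+x^TM_\nu x,\qquad M_\nu=M_\nu^T,\qquad \nu=1,\dots,p .
$$
For this class, $Q$ is defined by (2.1) with $N=\sum_\nu(c_\nu c_\nu^T+M_\nu PM_\nu)$. The squared $\mathcal H_2$ norm is the sum of the squared $L_2$ norms of all linear and quadratic kernels. BT truncates each $c_\nu$ and each $M_\nu$.

**Corollary 4.6 (General outputs).** *For this class, (4.3) holds unchanged, and*
$$
\|y-\hat y\|_{L_2}\le2(\mu_1+\dots+\mu_k)\,\|u\|_{L_2}\sqrt{1+2\|u\|_{L_2}^2}.
$$
*If all $c_\nu$ vanish, then (4.6) holds. If all $M_\nu$ vanish, then $\|H-\hat H\|_{\mathcal H_2}^2\le3\eta_2+9\eta_1$.*

*Proof.* In the coordinates (3.3), $N=\sum_\nu(c_\nu c_\nu^T+M_\nu^2)$. The $\nu$th linear kernel contributes $c_\nu^T\Gamma c_\nu$ to the squared $\mathcal H_2$ error. By (4.4), the $\nu$th quadratic kernel contributes at most $4\operatorname{tr}(\Gamma M_\nu^2)$. Lemma 4.1 now gives both $\mathcal H_2$ statements.

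For one truncation step, the Cauchy–Schwarz inequality yields
$$
\|y^{(j)}-y^{(l)}\|^2=\sum_\nu(c_\nu^Te+s^TM_\nu e)^2\le(1+\|s\|^2)\,e^TNe .
$$
By (4.5) and the computation in (4.7), the integral of the right-hand side is at most $4\mu^2U+8\mu^2U^2$. If all $c_\nu$ vanish, the summand $1$, and with it the term $4\mu^2U$, can be omitted. We conclude as in Theorem 4.5. $\square$

We are not aware of the bound $3\eta_2+9\eta_1$ in the literature on LD systems either.

## 5. Sharpness and Small Scale Examples

In this section, we test both error bounds on explicit families of systems.

### 5.1. Optimality of the $L_2$ bound

**Theorem 5.1 (Optimal constant).** *Let $r\ge1$, let $\sigma_{r+1}\ge\dots\ge\sigma_n>0$ be prescribed, and let $0<\theta<1$. Then there exist an LD_QO system of order $n$ with these neglected singular values and $\sigma_r>\sigma_{r+1}$, and an input $u\ne0$, such that*
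$$
\|y-\hat y\|_{L_2}\ge\theta\cdot2\sqrt2\,(\mu_1+\dots+\mu_k)\,\|u\|_{L_2}^2 .
$$
*If $r=1$ and the prescribed values are distinct, a single input channel suffices.*

*Proof.* See Appendix B. $\square$

In particular, the classical constant $2$ is not valid for quadratic outputs. Also, in contrast to Theorem 3.1 and Corollary 4.3, the sum in (4.6) cannot be replaced by a fixed multiple of its first term.

### 5.2. Necessity of both terms in the $\mathcal H_2$ bound

**Theorem 5.2 (Optimality up to constants).** *Suppose that $\|H-\hat H\|_{\mathcal H_2}^2\le\kappa_1\eta_1+\kappa_2\eta_2$ for all single-input LD_QO systems with $n=2$, $r=1$ and $\sigma_1>\sigma_2>0$. Then $\kappa_1\ge2$ and $\kappa_2\ge2$.*

*Proof.* For $\omega,\varepsilon>0$, let $q=1+\varepsilon/\omega$ and
$$
A=\begin{bmatrix}-\frac12&\omega\\-\omega-\varepsilon&-\frac{\varepsilon^2}2\end{bmatrix},\qquad
B=\begin{bmatrix}1\\\varepsilon\end{bmatrix},\qquad
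M=\begin{bmatrix}\sqrt q&0\\0&\varepsilon\end{bmatrix}.
$$
The matrix $A$ is Hurwitz, and (3.3) holds with $N=M^2$ and $Q=\operatorname{diag}(q,1)$. By (4.1), $\eta_1=1$ and $\eta_2=\varepsilon^2$.

Since $A$ is still Hurwitz at $\varepsilon=0$, the kernels converge in $L_2$ as $\varepsilon\to0$. Their limits are $\varphi(t_1)\varphi(t_2)$ and $e^{-t_1/2}e^{-t_2/2}$, where $\varphi$ has the Laplace transform $z/(z^2+z/2+\omega^2)$. Both $\varphi$ and $e^{-t/2}$ have unit $L_2$ norm. Their inner product is the value of this transform at $z=1/2$, namely $(1+2\omega^2)^{-1}$. Hence,
$$
\kappa_1\ge\lim_{\varepsilon\to0}\|H-\hat H\|_{\mathcal H_2}^2=2-\frac{2}{(1+2\omega^2)^2}.
$$
Letting $\omega\to\infty$ gives $\kappa_1\ge2$.

Next, take the system (B.2) of Appendix B with $k=1$. Its reduced kernel vanishes, so
$$
\|H-\hat H\|_{\mathcal H_2}^2=\operatorname{tr}(M^2)=2\mu_1 .
$$
For this system, $\eta_2=\mu_1$ and $\eta_1=\varepsilon\mu_1^2$. Letting $\varepsilon\to0$ gives $\kappa_2\ge2$. $\square$

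## 6. Conclusions

We have derived a priori error bounds for the BT method of [2]. The $\mathcal H_2$ error, and with it the peak output error, is controlled by the first neglected singular value and the trace of the state matrix. The $L_2$ output error is controlled by the sum of the distinct neglected singular values, with the optimal constant $2\sqrt2$. The $L_2$ gain of the system is controlled by the largest singular value. The best constants in Theorems 3.1 and 4.2 remain open.

## Appendix A. Proof of Lemma 4.1

We first show that the leading block of $Q$ can be changed without affecting the quantity to be estimated. This allows us to remove the large singular values. We then estimate the modified Lyapunov expression by entrywise products with divided differences, a standard device in matrix analysis; see, e.g., [3].

We write $\circ$ for the entrywise product. By the Schur product theorem, the entrywise product of two positive semidefinite matrices is positive semidefinite.

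Dividing $Q$ and $N$ by $\sigma_{r+1}^2$, we may assume that $\sigma_{r+1}=1$. The numbers $q_i=\sigma_i^2$ then satisfy $q_i>1$ for $i\le r$ and $0<q_i\le1$ for $i>r$. Put $S=BB^T$. By (3.3) and (4.1),
$$
N_{ii}=q_iS_{ii},\qquad\eta_1=\sum_{i\le r}S_{ii},\qquad\eta_2=\sum_{i>r}q_iS_{ii}. \tag{A.1}
$$

**Step 1: Changing the leading block.** Define vectors $\delta,\ell,v,w\in\mathbb R^n$ by
$$
(\delta_i,\ell_i,v_i,w_i)=
\begin{cases}
(1-q_i^{-1},\;q_i^{-1},\;1,\;2-q_i^{-1}),& i\le r,\\
(0,\;1,\;q_i,\;q_i),& i>r.
\end{cases}
$$
Thus $\ell_i=1-\delta_i$ and $w_i=v_i+\delta_i$ for all $i$. Let
$$
W=\operatorname{diag}(w),\qquad R=-(A^TW+WA).
$$
The symmetric matrix $Y=Q-W$ satisfies $Y(I-\Pi)=0$. On the other hand,
$$
\dot E=AE+(I-\Pi)A\hat\Phi,\qquad E(0)=(I-\Pi)B .
$$
It follows that $YE(0)=0$ and
$$
\frac d{dt}\operatorname{tr}(E^TYE)=\operatorname{tr}\!\big(E^T(A^TY+YA)E\big)=\operatorname{tr}\!\big(E^T(R-N)E\big).
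$$
Since $E$ decays exponentially, integration over $(0,\infty)$ gives
$$
\operatorname{tr}(\Gamma N)=\operatorname{tr}(\Gamma R). \tag{A.2}
$$

**Step 2: An entrywise formula for $R$.** Let $f(t)\in\mathbb R^n$ have the entries
$$
f_i(t)=\ell_i|q_i-1|\,e^{-|q_i-1|t},
$$
so that $f_i=0$ if $q_i=1$. Set $G=\int_0^\infty ff^Tdt\succeq0$. For $j\le r<i$,
$$
G_{jj}=\frac{\delta_j(1-\delta_j)}2,\qquad G_{ii}=\frac{1-q_i}2,\qquad G_{ij}=\frac{\delta_j(1-q_i)}{q_j-q_i}. \tag{A.3}
$$
Let $J=2\Pi-I$ and $V=\operatorname{diag}(v)$. The matrix $\Omega=\frac12(G-JGJ)$ has zero diagonal blocks and the same off-diagonal blocks as $G$. Define the symmetric matrices
$$
L=\ell\ell^T+\Omega,\qquad K=\delta v^T+v\delta^T-V\Omega V .
$$
We claim that
$$
L_{ij}q_i+K_{ij}=w_i\qquad\text{for all }i,j. \tag{A.4}
$$
There are three cases.

- If $i,j\le r$, the left-hand side is $\ell_j+\delta_i+\delta_j=1+\delta_i=w_i$.
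- If $i,j>r$, then $L_{ij}=1$ and $K_{ij}=0$, so the left-hand side is $q_i=w_i$.
- If $j\le r<i$, then $L_{ij}=\ell_j+G_{ij}$ and $K_{ij}=q_i(\delta_j-G_{ij})$. Hence $L_{ij}q_i+K_{ij}=q_i=w_i$. For the transposed pair, (A.3) gives
$$
L_{ji}q_j+K_{ji}=1+q_i\delta_j+(q_j-q_i)G_{ij}=1+\delta_j=w_j .
$$

This proves (A.4). Together with the symmetry of $L$ and $K$, it yields
$$
R_{ij}=-(w_ia_{ij}+w_ja_{ji})=-L_{ij}(q_ia_{ij}+q_ja_{ji})-K_{ij}(a_{ij}+a_{ji}).
$$
By (3.3), this means that
$$
R=L\circ N+K\circ S .
$$

**Step 3: A positive semidefinite majorant.** The matrices
$$
L^+=\ell\ell^T+\tfrac12G,\qquad K^+=\tfrac12ww^T+\tfrac12VJGJV
$$
are positive semidefinite, and so are
$$
L^+-L=\tfrac12JGJ,\qquad K^+-K=\tfrac12(v-\delta)(v-\delta)^T+\tfrac12VGV .
$$
By the Schur product theorem, $R^+:=L^+\circ N+K^+\circ S$ satisfies $R^+\succeq0$ and $R^+\succeq R$.

By (A.1), the diagonal entries are $R^+_{ii}=(q_iL^+_{ii}+K^+_{ii})S_{ii}$. For $i\le r$, (A.3) and $0<\delta_i<1$ give
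$$
q_iL^+_{ii}+K^+_{ii}=(1-\delta_i)+\frac{\delta_i}4+\frac{(1+\delta_i)^2}2+\frac{\delta_i(1-\delta_i)}4=\frac32+\frac{\delta_i}2+\frac{\delta_i^2}4\le\frac94 .
$$
For $i>r$, we obtain
$$
q_iL^+_{ii}+K^+_{ii}=q_i+\frac{q_i(1-q_i)}4+\frac{q_i^2}2+\frac{q_i^2(1-q_i)}4=q_i\Big(\frac32-\frac{(1-q_i)^2}4\Big)\le\frac32q_i .
$$

**Step 4: Conclusion.** We have $EE^T\preceq2\Phi\Phi^T+2\hat\Phi\hat\Phi^T$, so (4.2) implies $0\preceq\Gamma\preceq2I+2\Pi$. Using (A.2), Step 3 and (A.1), we arrive at
$$
\operatorname{tr}(\Gamma N)\le\operatorname{tr}(\Gamma R^+)\le4\sum_{i\le r}R^+_{ii}+2\sum_{i>r}R^+_{ii}\le9\eta_1+3\eta_2 .\qquad\square
$$

## Appendix B. Proof of Theorem 5.1

We first treat $r=1$ with distinct neglected values. The construction couples one slow state to a fast LD system. For the latter we take a state-space symmetric system in rescaled coordinates. Such systems are known to attain the Enns–Glover bound [11].

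**Step 1: The fast subsystem.** Let $D=\operatorname{diag}(\mu_1,\dots,\mu_k)$, and define $F\in\mathbb R^{k\times k}$ and $g,c\in\mathbb R^k$ by
$$
F_{ij}=-\frac{\sqrt{\mu_j/\mu_i}}{\mu_i+\mu_j},\qquad g_i=\mu_i^{-1/2},\qquad c_i=\mu_i^{1/2}.
$$
The matrix $-F$ is similar to the Cauchy matrix $[1/(\mu_i+\mu_j)]$. The latter is the Gram matrix of the linearly independent functions $e^{-\mu_it}$, so $F$ is Hurwitz. Comparing entries shows that
$$
F+F^T=-gg^T,\qquad F^TD^2+D^2F=-cc^T,\qquad FD+DF=-gc^T .
$$
Multiplying the last identity by $F^{-1}$ and taking traces gives
$$
-c^TF^{-1}g=2\operatorname{tr}D . \tag{B.1}
$$

**Step 2: The LD_QO system.** Let $\varepsilon>0$ be so small that $q:=\|c\|^2/\varepsilon>\mu_1^2$. Put $g_\varepsilon=(I-D^2/q)^{-1}g$, which tends to $g$ as $\varepsilon\to0$. Consider
$$
A=\begin{bmatrix}-\varepsilon/2&\sqrt\varepsilon\,(g_\varepsilon-g)^T\\-\sqrt\varepsilon\,g_\varepsilon&F\end{bmatrix},\qquad
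B=\begin{bmatrix}\sqrt\varepsilon\\g\end{bmatrix},\qquad
M=\begin{bmatrix}0&c^T\\c&0\end{bmatrix}. \tag{B.2}
$$
We have $M^2=\operatorname{diag}(\|c\|^2,cc^T)$ and $q(g_\varepsilon-g)=D^2g_\varepsilon$. Therefore, (3.3) holds with $N=M^2$ and $Q=\operatorname{diag}(q,D^2)$.

Since $A+A^T\preceq0$, no eigenvalue of $A$ has positive real part. Suppose that $Az=\mathrm i\omega z$ with $\omega$ real and $z=(z_1,z_2)$. The second equation in (3.3) gives $Mz=0$, and hence $z_1=0$. Then $Fz_2=\mathrm i\omega z_2$, so $z_2=0$. Thus $A$ is Hurwitz.

The Gramians are consequently $I$ and $Q$, and the singular values are $\sqrt q,\mu_1,\dots,\mu_k$. Truncation to order one gives $M_{11}=0$, so that
$$
y-\hat y=2x_1\,c^Tx_2 .
$$

**Step 3: Separation of time scales.** Fix $w\in L_2$ and choose $u(t)=\sqrt\varepsilon\,w(\varepsilon t)$, so that $\|u\|_{L_2}=\|w\|_{L_2}$. The functions $\xi_\varepsilon(\tau)=x_1(\tau/\varepsilon)$ and $\zeta_\varepsilon(\tau)=\varepsilon^{-1/2}x_2(\tau/\varepsilon)$ satisfy
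$$
\xi_\varepsilon'=-\tfrac12\xi_\varepsilon+(g_\varepsilon-g)^T\zeta_\varepsilon+w,\qquad
\varepsilon\zeta_\varepsilon'=F\zeta_\varepsilon-g_\varepsilon\xi_\varepsilon+gw .
$$
In these variables,
$$
\|y-\hat y\|_{L_2}^2=4\int_0^\infty\xi_\varepsilon^2\,(c^T\zeta_\varepsilon)^2\,d\tau . \tag{B.3}
$$
With $R_\varepsilon(z)=(\varepsilon zI-F)^{-1}$, the transfer functions from $w$ to $\xi_\varepsilon$ and $\zeta_\varepsilon$ are, respectively,
$$
\psi_\varepsilon(z)=\frac{1+(g_\varepsilon-g)^TR_\varepsilon(z)g}{z+\frac12+(g_\varepsilon-g)^TR_\varepsilon(z)g_\varepsilon}
\qquad\text{and}\qquad R_\varepsilon(z)\big(g-g_\varepsilon\psi_\varepsilon(z)\big).
$$
On the imaginary axis, $R_\varepsilon$ is bounded uniformly in $\varepsilon$ and converges pointwise to $-F^{-1}$. For small $\varepsilon$, both transfer functions are therefore uniformly bounded there, and $\psi_\varepsilon(z)\to1/(z+\frac12)$.

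Let $\xi$ solve $\xi'=-\frac12\xi+w$ with $\xi(0)=0$. Plancherel's theorem, dominated convergence and (B.1) give
$$
\xi_\varepsilon\to\xi,\qquad c^T\zeta_\varepsilon\to2(\operatorname{tr}D)(w-\xi)\qquad\text{in }L_2 .
$$
Along some sequence $\varepsilon\to0$, both limits hold almost everywhere. Along this sequence, Fatou's lemma and (B.3) yield
$$
\liminf\|y-\hat y\|_{L_2}^2\ge16(\operatorname{tr}D)^2\int_0^\infty\xi^2(w-\xi)^2\,d\tau . \tag{B.4}
$$

**Step 4: Choice of the input.** Take $w(\tau)=e^{(\tau-T)/2}$ on $[0,T]$ and $w=0$ afterwards. Put $\alpha=1-e^{-T}$. Then $\|w\|_{L_2}^2=\alpha$, and $\xi(\tau)=\alpha e^{-(\tau-T)/2}$ for $\tau\ge T$. The integral in (B.4) is at least $\int_T^\infty\xi^4\,d\tau=\alpha^4/2$. Hence,
$$
\liminf\|y-\hat y\|_{L_2}\ge\alpha\cdot2\sqrt2\,(\operatorname{tr}D)\,\|u\|_{L_2}^2 .
$$
Choosing $T$ with $\alpha>\theta$, and then $\varepsilon$ small, proves the claim for $r=1$ and distinct values.

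**Step 5: The general case.** For $\mu>0$, the scalar system $(-\frac12,1,\mu)$ has $P=1$ and $Q=\mu^2$. Appending it block-diagonally to $A$, $B$ and $M$ adds one input channel and the singular value $\mu$. We append $r-1$ such systems with $\mu>\mu_1$, and further ones to produce the prescribed multiplicities of the neglected values. If the new input channels are set to zero, then $y$, $\hat y$ and $\|u\|_{L_2}$ are unchanged. This completes the proof. $\square$
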